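# Short proofs of Sumi's theorems on the nerves of self-similar systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sumi proved that the components of a forward or backward self-similar set with connected fibres form the inverse limit of the components of its nerves. We prove this directly from König's lemma. The same argument shows that interaction cohomology equals Čech cohomology in degree 0 and injects into it in degree 1. In the application to polynomial semigroups, Montel's theorem replaces the skew product and the potential theory of the original proof. We also give short proofs of Sumi's infinite-rank criterion and of his theorem on postunbranched systems.

## 1. Introduction

### Setting

Let $I=\{1,\dots,m\}$ and let $L$ be a nonempty compact metric space. Following [S], a *self-similar system* $\mathfrak L=(L,(h_1,\dots,h_m))$ is one of the following.

* *Forward:* the maps $h_j:L\to L$ are continuous and $L=\bigcup_j h_j(L)$. Put $F_j(E)=h_j(E)$.
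* *Backward:* the $h_j$ are continuous self-maps of a metric space containing $L$, we have $L=\bigcup_j h_j^{-1}(L)$, and each point of $L$ has a preimage under each $h_j$. Put $F_j(E)=h_j^{-1}(E)$.

No contraction is assumed. We call the system *cancellative* if it is backward, or forward with all $h_j$ injective.

The *cell* of a word $w=w_1\cdots w_k$ is $L_w=F_{w_1}\cdots F_{w_k}(L)$. The *fibre* of $x\in I^{\mathbb N}$ is $L_x=\bigcap_k L_{x|k}$, where $x|k$ is the prefix of length $k$. The *nerve* $N_k$ has vertex set $I^k$, and its simplices are the sets of words whose cells have a common point. Thus $N_0$ is a point. Deleting the last letter gives simplicial maps $\varphi:N_{k+1}\to N_k$. The *interaction cohomology* is
$$\check H^r(\mathfrak L;R)=\varinjlim_k H^r(N_k;R).$$
Sufficiently small open neighbourhoods $U_w\supset L_w$, $w\in I^k$, also have nerve $N_k$. This defines the natural map $\Psi:\check H^r(\mathfrak L;R)\to\check H^r(L;R)$ to Čech cohomology. We write $\operatorname{Con}$ for the set of connected components.

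The main theorem is the following.

**Theorem A.** *Suppose that every fibre is connected.*

1. *There is a natural bijection $\varprojlim_k\operatorname{Con}(N_k)\to\operatorname{Con}(L)$.*
2. *$L$ is connected if and only if $N_1$ is connected.*
3. *For every abelian group $R$, the map $\Psi:\check H^0(\mathfrak L;R)\to\check H^0(L;R)$ is an isomorphism. The numbers $\#\operatorname{Con}(N_k)$ are nondecreasing, and if $R$ is a field then*
$$\dim\check H^0(\mathfrak L;R)=\lim_k\#\operatorname{Con}(N_k)=\#\operatorname{Con}(L)\quad\text{in }\mathbb N\cup\{\infty\}.$$

### Previous results

For contractions, part 2 is Hata's criterion [H]. Theorem A is due to Sumi [S, Theorems 1.5, 3.2, 3.3], who states the isomorphism in part 3 for field coefficients and finitely many components. Nakajima and Watanabe [NW] extended the correspondence of components and the comparison with Čech cohomology to non-autonomous systems, assuming uniform contraction. In the generality considered here, I know of no proofs other than those in [S].

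### What is new

We prove all five headline theorems of [S], Theorems 1.5–1.9, in their detailed forms from [S, §3]. No result of [S] is used.

| Result of [S] | Proof in [S] | Proof here |
|---|---|---|
| Components (1.5) | Cut Wire Theorem, a diagonal argument with Hausdorff limits, independence of choices | König's lemma on a subtree (§2) |
| Infinite rank (1.6) | Fundamental groups, universal coefficients, Mayer–Vietoris | One explicit cocycle per level (§3) |
| Julia sets (1.7) | Skew product, two kinds of fibrewise Julia set, semicontinuity from potential theory | Montel's theorem on a disc (§4) |
| Fatou components (1.8) | Connectedness of all cells, Leray's theorem, Alexander duality | The same tree lemma, Alexander duality (§§3–4) |
| Postunbranched systems (1.9) | Quotient CW complexes, iterated systems, diagram chases | One explicit splitting of chain groups (§5) |

For Theorem A, the simplification comes from working only on the tree of words belonging to one candidate component. A separation of that candidate never has to be extended to a separation of $L$, so no theorem about continua is needed.

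Two conclusions are stronger than in [S]. The isomorphism in degree 0 needs no finiteness assumption. Injectivity in degree 1 needs only connected fibres, whereas [S, Lemma 4.8] requires connected cells.

Several ideas are Sumi's and are reproved here. Lemma 1 is a subtree version of [S, Lemma 5.4]. The lifting of simplices, the use of the vertex $11\cdots1$ in §3, and the pair of complexes in §5 also come from [S]. Proposition 2 follows the familiar low-degree pattern of the Vietoris–Begle theorem.

### Two immediate facts

Each $F_j$ preserves unions and sends nonempty compact subsets of $L$ to nonempty compact subsets of $L$. In a cancellative system it also preserves intersections. This gives the following.

**(F1)** The cells are nonempty and compact, and $L_w=\bigcup_jL_{wj}$. Hence each point of $L_w$ lies in a fibre $L_x$ with $x$ extending $w$. Also, each simplex of $N_k$ lifts to $N_{k+1}$: take a common point of its cells and choose a child of each cell containing that point.

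**(F2)** If $L_{u_0},\dots,L_{u_r}$ have a common point, so do $L_{wu_0},\dots,L_{wu_r}$. In a cancellative system the converse holds, so common prefixes may be *cancelled*.

## 2. Proof of the main theorem

A *tree* is a set of finite words closed under taking prefixes. A *branch* is an infinite word all of whose prefixes lie in the tree. König's lemma says that every infinite tree over a finite alphabet has a branch.

**Lemma 1.** *Assume that the fibres are connected. Let $T$ be a tree, and let $\mathcal O$ be a family of disjoint open sets covering $L_x$ for every branch $x$ of $T$. Then, for all but finitely many $w\in T$, the cell $L_w$ lies in a single member of $\mathcal O$.*

*Proof.* The exceptional words form a tree. If it is infinite, it has a branch $x$. The connected set $L_x$ lies in one $O\in\mathcal O$. The compact sets $L_{x|k}$ decrease to $L_x$, so one of them lies in $O$, a contradiction. ∎

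**Proof of Theorem A.** (1) For a component of $N_k$, call the union of the cells at its vertices a *cluster*. The clusters of level $k$ partition $L$ into finitely many compact sets, which are therefore clopen.

For $\beta=(\beta_k)\in\varprojlim\operatorname{Con}(N_k)$, let $P(\beta)$ be the intersection of the nested clusters of the $\beta_k$. These nonempty compact sets partition $L$, and every connected subset of $L$ lies in one of them. So $\beta\mapsto P(\beta)$ is the required bijection, provided each $P(\beta)$ is connected.

Suppose $P(\beta)\subset U\cup V$ with $U,V$ open and disjoint. The vertices of all the $\beta_k$ form a tree, and the fibre of each branch lies in $P(\beta)$. By Lemma 1, for large $k$ every cell of $\beta_k$ lies in $U$ or in $V$. Intersecting cells lie in the same one. Since $\beta_k$ is connected, its whole cluster, and hence $P(\beta)$, lies in $U$ or in $V$. Disjoint compact sets have disjoint neighbourhoods, so $P(\beta)$ is connected.

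(2) If $L$ is connected, it has only one cluster of level 1. Conversely, let $N_1$ be connected. By (F2), the children $w1,\dots,wm$ of each $w\in I^k$ span a connected subcomplex of $N_{k+1}$. By (F1), every edge of $N_k$ lifts. By induction every $N_k$ is connected, and (1) applies.

(3) The group $\check H^0(L;R)$ consists of the locally constant functions $L\to R$. The map $\Psi$ identifies $H^0(N_k;R)$ with the functions constant on each cell of level $k$. Every locally constant function is of this kind for some $k$, by Lemma 1 applied to its level sets and the tree of all words. So $\Psi$ is bijective. The counting statements follow from (1), since the maps $\operatorname{Con}(N_{k+1})\to\operatorname{Con}(N_k)$ are onto. ∎

**Two or three generators.** The remaining assertions of [S, Theorems 3.2, 3.3] follow at once. Suppose that the fibres are connected and $L$ is not.

* If $m=2$, then $L_1\cap L_2=\emptyset$ by (2). If the system is also cancellative, no $N_k$ has an edge. Then $\operatorname{Con}(L)\cong\{1,2\}^{\mathbb N}$, which is uncountable.
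* If $m=3$, then $N_1$ has an isolated vertex $j$. If the system is also cancellative, $j^k$ is isolated in $N_k$, so $L_{j^k}$ is a cluster and $L_{jjj\cdots}$ is a component. The sets $L_{j^k}\setminus L_{j^{k+1}}$ are nonempty, clopen and disjoint, so $L$ has infinitely many components.

## 3. Degree one

We regard 1-cochains as antisymmetric functions $c(u,v)$ on adjacent vertices, with $c(u,u)=0$.

**Proposition 2.** *If the fibres are connected, then $\Psi:\check H^1(\mathfrak L;R)\to\check H^1(L;R)$ is injective for every abelian group $R$.*

*Proof.* Let $c$ be a cocycle on $N_k$ with $\Psi[c]=0$. By the definition of Čech cohomology, there are an open cover $(V_\alpha)$ of $L$, words $u_\alpha\in I^k$ with $V_\alpha\subset U_{u_\alpha}$, and elements $t_\alpha\in R$ such that $c(u_\alpha,u_\gamma)=t_\gamma-t_\alpha$ whenever $V_\alpha$ meets $V_\gamma$. For $u\in I^k$, define $f_u:U_u\to R$ by
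$$f_u=t_\alpha+c(u_\alpha,u)\quad\text{on }V_\alpha\cap U_u.$$
By the cocycle identity, $f_u$ is well defined and $f_v-f_u=c(u,v)$ on $U_u\cap U_v$. Each $f_u$ is locally constant.

Apply Lemma 1 to the level sets of $f_u$ and the tree of prefixes and extensions of $u$. For large $l$ and every $w\in I^l$, the function $f_{w|k}$ then has a constant value $b(w)$ on $L_w$. On each edge of $N_l$ we get $c(w|k,w'|k)=b(w')-b(w)$. Thus $c$ becomes a coboundary on $N_l$. ∎

**Theorem B** ([S, Theorems 1.6, 3.7, 3.8]). *Let $\mathfrak L$ be cancellative and let $R$ be a field. Assume:*

* (a) *$N_1$ is connected;*
* (b) *$L_{11}\cap L_i=\emptyset$ for all $i\ne1$;*
* (c) *there are distinct letters $1,p,q$ that are pairwise adjacent in $N_1$;*
* (d) *the vertex $1$ lies in no 2-simplex of $N_1$.*

*Then $\dim\check H^1(\mathfrak L;R)=\infty$.*

*Proof.* It suffices to show that each $\varphi^*:H^1(N_k;R)\to H^1(N_{k+1};R)$ is injective and not surjective.

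Suppose $\varphi^*c=\delta b$. The children of a word span a connected subcomplex on which $\varphi^*c$ vanishes, so $b$ is constant on them. Thus $b=\varphi^*b'$ for some $b'$. Since edges lift, $c=\delta b'$. This proves injectivity.

Let $w=1^k$. Every neighbour of $w1$ in $N_{k+1}$ begins with $w$, since otherwise cancelling the longest common prefix contradicts (b). Cancelling $w$ and using (d), we see that $w1$ lies in no 2-simplex. So the cochain with value 1 on the oriented edge $(w1,wp)$ and 0 on all other edges is a cocycle. Its sum around the cycle $w1,wp,wq,w1$ is 1. Every coboundary and every pullback from $N_k$ has sum 0 around this cycle. So $\varphi^*$ is not surjective. ∎

If the fibres are also connected, Proposition 2 gives $\dim\check H^1(L;R)=\infty$. This includes [S, Corollary 3.9].

## 4. Polynomial semigroups

Let $G$ be the semigroup generated by polynomials $h_1,\dots,h_m$ of degree at least 2. Its Fatou set is the largest open subset of $\hat{\mathbb C}$ on which $G$ is normal. Its Julia set $J$ is the complement. Since $G=\bigcup_j(G\cup\{\mathrm{id}\})\circ h_j$ and the $h_j$ are open, $J=\bigcup_jh_j^{-1}(J)$. We obtain a backward system with $L=J$ and
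$$L_w=h_w^{-1}(J),\qquad h_w=h_{w_k}\circ\dots\circ h_{w_1}.$$
The semigroup is *postcritically bounded* if the finite critical values of all its elements form a bounded set.

**Theorem C** ([S, Theorems 1.7, 1.8, 3.17, 3.19]). *If $G$ is postcritically bounded, then every fibre is connected. Hence all conclusions of §2 and Proposition 2 hold. If also (a)–(d) hold, then $\check H^1(\mathfrak L;R)$, its image under $\Psi$, and $\check H^1(J;R)$ are infinite-dimensional for every field $R$, and the Fatou set has infinitely many components.*

We use the following textbook facts.

* Montel's theorem: holomorphic maps to $\hat{\mathbb C}$ that omit three fixed values form a normal family [M, §3].
* The basin of infinity of a polynomial of degree at least 2 is a domain whose boundary is its Julia set, an infinite set. If all finite critical orbits are bounded, the basin is conformally a disc [M, §9].
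* A simply connected domain in $\hat{\mathbb C}$ has connected boundary [B, §5.1].
* Alexander duality: $\check H^1(X;R)\cong\tilde H_0(\hat{\mathbb C}\setminus X;R)$ for nonempty compact $X\subsetneq\hat{\mathbb C}$ [Sp, §6.2].

*Proof.* Choose a neighbourhood $\Omega=\{|z|>\rho\}\cup\{\infty\}$ of infinity on which $|h_j(z)|\ge2|z|$ for all $j$. Let $K\subset\mathbb C$ be the set of points with bounded $G$-orbit. The sets $\Omega$ and $K$ are disjoint and forward invariant. If $v$ is a finite critical value of $g\in G$, then $f(v)$ is a critical value of $f\circ g$ for every $f\in G$. Hence $v\in K$.

*Step 1: $K$ has at least two points.* Suppose $K=\{p\}$. Then each $h_j$ fixes $p$ and has no other finite critical value. If $h_j-p$ has degree $d$ and $s$ distinct roots, counting the zeros of $h_j'$ gives $d-s=d-1$. So $h_j(z)=p+a(z-p)^d$. But then a small disc about $p$ is invariant under all the $h_j$ and lies in $K$, a contradiction.

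*Step 2: continua separating $K$ from $\Omega$ have dense union in $J$.* Let $D$ be the basin of infinity of $h_1$. It contains $\Omega$ and misses $K$, so it is conformally a disc. Put
$$D_w=h_w^{-1}(D),\qquad C_w=\partial D_w=h_w^{-1}(\partial D).$$
Every component of $D_w$ maps onto $D$ and so contains $\infty$. Thus $D_w$ is connected. The finite covering $h_w:D_w\to D$ is branched only at $\infty$, so $D_w$ is a disc and $C_w$ is connected. Moreover, $D_w$ contains $\Omega$ and misses $K$. Therefore
$$\text{a connected set meeting both }K\text{ and }\Omega\text{ meets every }C_w.\tag{1}$$
Since $\partial D\subset J$, each $C_w$ lies in $J$. Outside the closure of their union, every element of $G$ omits $\partial D$. Montel's theorem gives $J=\overline{\bigcup_wC_w}$. (This density argument is standard; compare [HM].)

*Step 3: the fibres are connected.* Fix $x\in I^{\mathbb N}$ and put $g_n=h_{x|n}$. Since $g_n$ is continuous and open,
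$$L_{x|n}=\overline{\bigcup\nolimits_w g_n^{-1}(C_w)}=\overline{\bigcup\nolimits_wC_{(x|n)w}}.\tag{2}$$
The open set $\bigcup_ng_n^{-1}(\Omega)$ contains $\infty$ and misses $K$, so it has a boundary point $y\in\mathbb C$. Let $V$ be any open disc centred at $y$.

The sequence $(g_n)$ is bounded at $y$ and tends to infinity at another point of $V$. So no subsequence is normal on $V$. By Step 1 and Montel's theorem, $g_n(V)$ meets $K$ for all large $n$. It also meets $\Omega$ for all large $n$. By (1), for such $n$ the disc $V$ meets every one of the connected sets $C_{(x|n)w}$. By (2), $\overline V\cup L_{x|n}$ is connected.

A decreasing intersection of compact connected sets is connected. Letting $n\to\infty$ and then shrinking $V$, we find that $\{y\}\cup L_x$ is connected. Since $L_x$ is closed and nonempty, it contains $y$ and is connected.

The remaining assertions follow from Theorem B, Proposition 2 and Alexander duality. ∎

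## 5. Postunbranched systems

For $i\neq j$, let $E_{ij}$ be $h_i^{-1}(L_i\cap L_j)$ in the forward case and $h_i(L_i\cap L_j)$ in the backward case. The system is *postunbranched* if, for each nonempty $E_{ij}$, there is an address $x(i,j)\in I^{\mathbb N}$ such that $E_{ij}\subset L_{x(i,j)}$ and $E_{ij}\cap L_x=\emptyset$ for all $x\ne x(i,j)$.

In this section homology has coefficients in any abelian group, and cohomology in a field $R$. We use the following notation.

* $H^r_k=H^r(N_k;R)$ and $H^r_\infty=\check H^r(\mathfrak L;R)$.
* $A_{r,k}$ is the image of $H_r(N_k)\to H_r(N_1)$, and $B^r_k$ is the image of $H^r_1\to H^r_k$.
* $Q$ is the chain complex of $N_1$ with its degree 0 term replaced by zero. It computes the reduced homology of $|N_1|/I$, the space called $S_1$ in [S].

Call a degree $r$ *good* if $r\ge2$, or if $r=1$ and $N_1$ is connected.

**Theorem D.** *Let $\mathfrak L$ be cancellative and postunbranched. For $r\ge1$ and $k\ge0$ there are exact sequences*
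$$0\to H_r(N_k)^m\to H_r(N_{k+1})\to A_{r,k+1}\to0,\tag{3}$$
$$0\to A_{1,k+1}\to H_1(Q)\to H_0(N_k)^m\to H_0(N_{k+1})\to0,\tag{4}$$
$$0\to B^r_{k+1}\to H^r_{k+1}\xrightarrow{\ \theta\ }(H^r_k)^m\to0,\tag{5}$$
$$0\to H^0_{k+1}\xrightarrow{\ \theta\ }(H^0_k)^m\to H^1(Q)\to B^1_{k+1}\to0.\tag{6}$$
*The maps between levels $k$ and $k+1$ are induced by $u\mapsto ju$, $j\in I$. Sequences (5) and (6) also hold with $k$ and $k+1$ replaced by $\infty$. For good $r$, we have $A_{r,k}=H_r(N_1)$ for $1\le k<\infty$, and $H^r_1\cong B^r_k$ for $1\le k\le\infty$.*

*Proof.* By (F2), the words with first letter $j$ span a copy $jN_k$ of $N_k$ in $N_{k+1}$. Call it a *block*.

If $\{iu,jv\}$ is an edge with $i\ne j$, then $L_u$ meets $E_{ij}$, so (F1) forces $u=x(i,j)|k$. Hence a simplex not contained in a block is determined by its set $\sigma$ of first letters, and has exactly one vertex for each of them. By (F1), every simplex $\sigma$ of $N_1$ of positive dimension has such a lift. Call it $s\sigma$. We therefore have an exact sequence of chain complexes
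$$0\to C_*(N_k)^m\to C_*(N_{k+1})\to Q\to0,$$
split in each degree by $s$.

A face of positive dimension of a lift is again a lift. So $\partial s=s\partial$ in degrees at least 2, and the connecting maps $H_r(Q)\to H_{r-1}(N_k)^m$ vanish for $r\ge2$. Also $H_0(Q)=0$, $H_1(N_1)\subset H_1(Q)$, and $H_r(Q)=H_r(N_1)$ for $r\ge2$. The long exact sequence now gives (3) and (4), with $A_{r,k+1}=H_r(N_1)$ for $r\ge2$.

If $z$ is a 1-cycle of $N_1$, then $\partial sz$ has coefficient sum zero in each block. When $N_1$ is connected, so are the blocks, by the induction in the proof of Theorem A(2), which did not use the fibres. The connecting map then kills $z$, so $A_{1,k+1}=H_1(N_1)$.

Dualizing over $R$ gives the cohomological statements for finite $k$. Deleting the last letter commutes with prefixing a letter and with taking the first letter. So we may pass to direct limits, which preserve exactness. ∎

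Put $a_{r,k}=\dim H^r_k$, $\lambda_k=\dim B^1_k$ and $d=m-a_{0,1}+a_{1,1}$. By (6) with $k=0$, we have $d=\dim H^1(Q)$. Theorem D and the next corollary contain [S, Theorem 1.9] and all 23 assertions of [S, Theorem 3.36].

**Corollary E.** *Under the hypotheses of Theorem D, the following hold.*

1. *For good $r$, $a_{r,k+1}=ma_{r,k}+a_{r,1}$. In all cases,*
$$a_{1,k+1}-ma_{1,k}=\lambda_{k+1}=a_{0,k+1}-ma_{0,k}+d.$$
*Here $a_{1,1}=\lambda_1\ge\lambda_2\ge\dots\ge0$, and $\lambda_k=\lambda_\infty$ for large $k$.*
2. *The limit of $k^{-1}\log a_{r,k}$ exists. It is $-\infty$ or $\log m$ for $r\ge1$, and $0$ or $\log m$ for $r=0$.*
3. *For $r\ne1$, the maps $H^r_k\to H^r_{k+1}\to H^r_\infty$ are injective.*
4. *For $r\ge1$, $a_{r,\infty}$ is $0$ if $B^r_\infty=0$ and is $\infty$ otherwise. In particular, $\lambda_2=0$ implies $a_{1,\infty}=0$. For good $r$, $a_{r,\infty}=0$ exactly when $a_{r,1}=0$.*
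5. *If $r$ is good and $H_r(N_1)=0$, then all $H_r(N_k)$ and their inverse limit vanish. If $N_1$ is connected and $H_1(N_1;\mathbb Z)=0$, then first homology and cohomology vanish at every level and in the limit, with arbitrary coefficients.*
6. *If $a_{0,\infty}<\infty$, then $d=(m-1)a_{0,\infty}+\lambda_\infty$. For $m\ge2$ this gives $a_{0,1}\le a_{0,\infty}\le d/(m-1)$, with equality on the right if also $a_{1,\infty}<\infty$.*
7. *If $m\ge2$ and $a_{0,l}>d/(m-1)$, then $a_{0,k}$ is strictly increasing for $k\ge l$.*
8. *If $2\le m\le6$ and $N_1$ is disconnected, then $a_{0,\infty}=\infty$ and $L$ has infinitely many components.*

*Proof.* For $m=1$ every nerve is a point, so assume $m\ge2$.

1. Count dimensions in (5) and (6). The kernels of $H^1_1\to H^1_k$ increase in a finite-dimensional space. They therefore stabilize at the kernel of $H^1_1\to H^1_\infty$.

2. For $r\geq1$, sequence (5) gives $m^{k-1}a_{r,1}\le a_{r,k}\le km^{k-1}a_{r,1}$. For large $k$, the number $a_{0,k}-(d-\lambda_\infty)/(m-1)$ is multiplied by $m$ at each step. Since $a_{0,k}\ge1$, the sequence $a_{0,k}$ is eventually constant or asymptotic to a positive multiple of $m^k$.

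3. For $r=0$, use that $\varphi$ is onto. For $r\ge2$, induct from $H^r_0=0$. If $c\in H^r_{k+1}$ vanishes in $H^r_{k+2}$, then $\theta c=0$ by induction. So $c$ comes from $H^r_1$, which injects into $H^r_{k+2}$. Hence $c=0$.

4. By (5), $H^r_\infty$ maps onto $(H^r_\infty)^m$, so it is zero or infinite-dimensional. It is nonzero if $B^r_\infty\neq0$. If $B^r_\infty=0$, then $\theta$ is injective on $H^r_\infty$. It sends classes from level $k+1$ to tuples of classes from level $k$. Induction from $H^r_0=0$ gives $H^r_\infty=0$.

5. Induct using (3). For the second assertion, apply the universal coefficient theorem.

6. Count dimensions in (6) at $k=\infty$, and use parts 3 and 4.

7. Part 1 gives $a_{0,k+1}-a_{0,k}\ge(m-1)a_{0,k}-d$. Now induct.

8. Suppose $a_{0,\infty}<\infty$. Let $e$ be the number of edges of the disconnected complex $N_1$. Then
$$2(m-1)\le(m-1)a_{0,\infty}\le d\le e\le\binom{m-1}{2}.$$
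This forces $m=6$, $a_{0,\infty}=2$ and $e=10$. So $N_1$ has an isolated vertex $j$, since otherwise $e\le7$. The block $jN_1$ is then a union of at least two components of $N_2$, and is not all of $N_2$. Thus $a_{0,2}\ge3$, a contradiction. Finally, $L$ has at least $a_{0,k}$ components for every $k$, because the clusters are clopen. ∎

## References

[B] A. F. Beardon, *Iteration of Rational Functions*, Graduate Texts in Mathematics 132, Springer, 1991.

[H] M. Hata, On the structure of self-similar sets, *Japan J. Appl. Math.* 2 (1985), 381–414.

[HM] A. Hinkkanen and G. J. Martin, The dynamics of semigroups of rational functions I, *Proc. London Math. Soc.* (3) 73 (1996), 358–384.

[M] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton University Press, 2006.

[NW] Y. Nakajima and T. Watanabe, On the topology of limit sets of non-autonomous iterated function systems, arXiv:2510.23255.

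[S] H. Sumi, Interaction cohomology of forward or backward self-similar systems, *Adv. Math.* 222 (2009), 729–781; arXiv:0804.3822.

[Sp] E. H. Spanier, *Algebraic Topology*, McGraw-Hill, 1966.
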